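\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quiver mutations and congruent Euler forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The integral congruence class of the Euler form of an acyclic quiver is an invariant of its mutation class. Fomin and Neville left open whether this invariant separates the trees with nine vertices. In this paper, we show that it determines the mutation class of every connected acyclic quiver which does not contain two disjoint extended Dynkin subgraphs. In particular, it separates all trees with at most ten vertices. We also show that the invariant is not complete: it fails for acyclic quivers with four vertices and for trees with fifteen vertices, and almost every tree shares its Euler form with exponentially many other trees.
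\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic problem in the theory of cluster algebras is to recognize when two quivers are related by mutations. Fomin and Neville \cite{FN} have introduced a strong invariant for this purpose, the integral congruence class of a \emph{unipotent companion}. By a theorem of Neville \cite{N}, recently extended in \cite{NT}, it is a mutation invariant for all quivers that are mutation-equivalent to acyclic ones. In this paper, we study when this invariant determines the mutation class.

To state our results, we need some terminology. Let $Q$ be an \emph{acyclic} quiver, i.e.\ one without oriented cycles, on the vertices $1,\dots,n$. Let $N_{i,j}$ be the number of arrows from $i$ to $j$, and put $m_{i,j}=N_{i,j}+N_{j,i}$. The unipotent companion of $Q$ is the matrix $U=U(Q)=I-N$. It is the Gram matrix of the \emph{Euler form} $\eu{x}{y}=x^TUy$ in the standard basis $e_1,\dots,e_n$ of $\ZZ^n$. We write $q(x)=\eu{x}{x}$. Two acyclic quivers $Q$ and $Q'$ will be called \emph{congruent} if $U(Q')=G^TU(Q)G$ for some $G\in GL_n(\ZZ)$. A connected acyclic quiver is \emph{wild} if its underlying graph is neither a Dynkin diagram nor an extended Dynkin diagram; equivalently, $q$ is indefinite.

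We consider mutation-equivalence up to isomorphism of quivers. The mutation at a sink or a source reverses the arrows at that vertex. These are the only mutations we need: by \cite[Corollary~4]{CK}, two mutation-equivalent acyclic quivers are related by mutations at sinks and sources, so they have isomorphic underlying graphs. Such mutations preserve the congruence class (Proposition~\ref{prop:reflection}), and they connect all orientations of a tree \cite[Section~2.6]{FWZ}. Thus we may speak of congruent trees.

The congruence class determines the $GL_n(\ZZ)$-conjugacy class of the cosquare $U^{-T}U$, the Alexander lattices and the Alexander polynomial. It also determines the mutation invariants of Casals and of Seven and \"Unal, see \cite[Figure~1]{FN}. For a tree, the Alexander polynomial carries the same information as the adjacency spectrum. It therefore separates starlike trees from each other \cite{LG}, but fails to identify almost all trees \cite{S}. Fomin and Neville found three pairs of trees with nine vertices whose cosquares are conjugate over $\ZZ$, and they left open whether the trees in these pairs are congruent \cite[Section~10, Figure~17]{FN}. The general problem behind their question is whether congruent acyclic quivers are mutation-equivalent, or equivalently, whether the Euler form of a path algebra determines its derived category. Classification results of this kind are known for certain algebras with non-negative Euler form \cite{BP,Br}. Our main result applies to wild quivers with any number of vertices.

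\begin{definition}
\label{def:narrow}
A set of vertices of $Q$ is \emph{Dynkin} if each connected component of the subgraph induced on it is a Dynkin diagram of type $A$, $D$ or $E$. (The empty set is Dynkin.) We call $Q$ \emph{narrow} if, of any two disjoint sets of vertices, at least one is Dynkin.
\end{definition}

\noindent
In other words, the underlying graph of a narrow quiver does not have two vertex-disjoint extended Dynkin subgraphs. For example, $Q$ is narrow if the complement of some vertex is Dynkin.

\begin{theorem}\label{th:main}
Suppose that $Q$ and $Q'$ are connected acyclic quivers and that $Q$ is narrow. Then $Q$ and $Q'$ are mutation-equivalent if and only if they are congruent.
\end{theorem}

In the wild case, we obtain this statement by determining all the congruences. Let us call a basis $b_1,\dots,b_n$ of $\ZZ^n$ an \emph{acyclic basis} if $(\eu{b_i}{b_j})=U(Q')$ for a connected acyclic quiver $Q'$. For a sink or source $k$ of $Q'$, the \emph{reflection} of this basis at $k$ replaces $b_k$ by $-b_k$ and each other $b_j$ by $b_j+m'_{j,k}b_k$, where $m'_{j,k}$ is the number of arrows between $j$ and $k$ in $Q'$.

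\begin{theorem}\label{th:bases}
Suppose that $Q$ is wild and narrow. Then every acyclic basis is obtained from the standard basis by reflections at sinks and sources, up to reordering and a simultaneous change of all signs.
\end{theorem}

\noindent
Note that the vectors of an acyclic basis are not assumed to be roots, and a vector with $q(x)=1$ need not be a root. The main step of the proof is a criterion which recognizes real roots from the signs of their coordinates (Lemma~\ref{lem:root}).

As an application, we answer the question of Fomin and Neville:

\begin{corollary}\label{cor:ten}
Congruent trees with at most ten vertices are isomorphic. In particular, each of the three pairs in \cite[Figure~17]{FN} is separated by the congruence class, so on trees this class is a strictly finer invariant than the conjugacy class of the cosquare.
\end{corollary}

\noindent
For a quiver which is mutation-equivalent to an acyclic quiver $Q$, the invariant of \cite{FN,N} is the congruence class of $U(Q)$. Thus, among connected quivers of this kind, it identifies every mutation class that contains a narrow acyclic quiver.

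All acyclic quivers with at most three vertices are narrow. Without narrowness, Theorem~\ref{th:main} fails already for four vertices, and it also fails for trees:

\begin{theorem}\label{th:examples}
\leavevmode
\begin{itemize}
\item[(i)] There are two connected acyclic quivers with four vertices which are congruent but not mutation-equivalent.
\item[(ii)] There are two non-isomorphic congruent trees with fifteen vertices.
\end{itemize}
\end{theorem}

\noindent
Hence the smallest non-isomorphic congruent trees have between eleven and fifteen vertices; we do not determine the exact number. For large trees the failure is typical. The following statement strengthens Schwenk's theorem \cite{S} from cospectrality to integral congruence. Trees are counted up to isomorphism.

\begin{theorem}\label{th:almost}
There is a constant $c>1$ with the following property. For all sufficiently large $n$, all but a proportion at most $c^{-n}$ of the trees with $n$ vertices are congruent to at least $c^n$ pairwise non-isomorphic trees.
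\end{theorem}

Section~\ref{sec:pre} collects the facts we need about Coxeter transformations, and Section~\ref{sec:proof} contains the proofs.

\section{Preliminaries}
\label{sec:pre}

In this section, we fix an acyclic quiver $Q$. The \emph{simple reflection} $s_k$ replaces the coordinate $x_k$ of $x\in\ZZ^n$ by $-x_k+\sum_j m_{k,j}x_j$ and keeps the other coordinates. The simple reflections generate the \emph{Weyl group} $W$, which preserves $q$. The \emph{real roots} are the vectors in the $W$-orbits of $e_1,\dots,e_n$. Each real root is either \emph{positive} (all coordinates are $\geq 0$) or \emph{negative} (all coordinates are $\leq 0$). On the vectors supported on a given Dynkin set, $q$ is positive definite, and each such integer vector with $q(x)=1$ is a real root. See \cite[Chapters~4 and~5]{K} for these facts.

The \emph{Coxeter transformation} is $C=-U^{-T}U$. It is characterized by
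\begin{equation}\label{eq:serre}
\eu{x}{y}=-\eu{Cy}{x}\qquad\text{for all }x,y.
\end{equation}
Thus $C$ preserves the Euler form, and it depends only on this form and not on the basis. In coordinates, $y=Cx$ is given recursively by
\begin{equation}\label{eq:C}
y_i=-x_i+\sum_j N_{i,j}x_j+\sum_j N_{j,i}y_j .
\end{equation}
The \emph{dual basis} of $e_1,\dots,e_n$ consists of the vectors $p_i=U^{-T}e_i$, so that $\eu{p_i}{x}=x_i$ for all $x$. The $j$-th coordinate of $p_i$ is the number of directed paths from $i$ to $j$. The dual basis $p'_1,\dots,p'_n$ of any other basis $b_1,\dots,b_n$ is defined in the same way, by $\eu{p'_i}{b_j}=\delta_{i,j}$.

We first record the numerical form of the reflection functors of \cite{BGP}.

\begin{proposition}\label{prop:reflection}
Let $k$ be a sink or a source of $Q$, and let $b_1,\dots,b_n$ be the reflection of the standard basis at $k$. Then $(\eu{b_i}{b_j})=U(Q')$, where $Q'$ is the mutation of $Q$ at $k$. The dual basis is obtained from $p_1,\dots,p_n$ by replacing $p_k$ with $Cp_k$ if $k$ is a sink, and with $C^{-1}p_k$ if $k$ is a source.
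\end{proposition}

\begin{proof}
Let $k$ be a sink, so $b_k=-e_k$ and $b_j=e_j+N_{j,k}e_k$ for $j\neq k$. For $i,j\ne k$ we have
\[
\eu{b_i}{b_j}=\eu{e_i}{e_j},\qquad \eu{b_j}{b_k}=0,\qquad \eu{b_k}{b_j}=-N_{j,k},\qquad \eu{b_k}{b_k}=1 .
\]
This is $U(Q')$. The coordinates of $x$ in the new basis are $x_j$ for $j\neq k$, and $-x_k+\sum_jN_{j,k}x_j$. Hence only $p_k$ changes, and it is replaced by
\[
-p_k+\sum_jN_{j,k}p_j=-U^{-T}Ue_k=Cp_k,
\]
where we use that $p_k=e_k$.

If $k$ is a source, the first claim follows from the same computation with the two arguments of the form interchanged. Then $k$ is a sink of $Q'$, and reflecting again at $k$ gives back the standard basis. So the second claim follows from the case of a sink.
\end{proof}

We use the following two results from the literature. The first is the standard description of the preprojective and preinjective dimension vectors.

\begin{theorem}\label{th:BGP} \cite{BGP}, \cite[Chapter~VIII]{ARS}
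Suppose that $Q$ is wild. Then $C$ is a product of all the simple reflections, each taken once. The vectors $p_1,\dots,p_n$ are exactly the positive real roots $x$ for which $C^{-1}x$ is negative. Furthermore, the real root $C^kp_i$ is positive for all $k\geq0$ and negative for all $k<0$.
\end{theorem}

\noindent
The last assertion implies that $p_1,\dots,p_n$ lie in distinct $C$-orbits.

\begin{theorem}\label{th:Ringel} \cite{R}
Suppose that $Q$ is wild, and let $\rho$ be the spectral radius of $C$. Then $\rho>1$ is a simple eigenvalue of $C$, and all other eigenvalues have absolute value less than $\rho$.
\end{theorem}

\noindent
Since $C$ preserves a nondegenerate bilinear form, $C^{-1}$ has the same eigenvalues as $C$. We call a real vector \emph{strictly positive} if all its coordinates are positive, and similarly \emph{strictly negative}. The next statement is essentially due to de la Pe\~na and Takane \cite{PT}; we include a proof because the signs matter.

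\begin{proposition}\label{prop:limits}
Suppose that $Q$ is wild. Then there are strictly positive vectors $y^+,y^-$ with $Cy^+=\rho y^+$ and $C^{-1}y^-=\rho y^-$. We have $\eu{y^+}{y^-}>0$, and for each $i$ there are numbers $\alpha_i,\beta_i>0$ such that
\[
\lim_{k\to\infty}\rho^{-k}C^kp_i=\alpha_iy^+,\qquad
\lim_{k\to\infty}\rho^{-k}C^{-k}p_i=-\beta_iy^- .
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{th:Ringel}, the matrices $\rho^{-k}C^{k}$ and $\rho^{-k}C^{-k}$ converge to projections of rank one. The $p_i$ form a basis, so Theorem~\ref{th:BGP} gives the two limits with nonzero eigenvectors $y^\pm$ having nonnegative coordinates, and with $\alpha_i,\beta_i\geq0$. By \eqref{eq:C},
\[
(1+\rho^{\pm1})\,y^\pm_i=\sum_j(N_{i,j}+\rho^{\pm1}N_{j,i})\,y^\pm_j .
\]
Thus, if $y^\pm$ vanishes at a vertex, it vanishes at all its neighbors. Since $Q$ is connected, $y^+$ and $y^-$ are strictly positive.

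Since $C$ preserves the Euler form, we have $y^-_i=\eu{p_i}{y^-}=\eu{\rho^{-k}C^kp_i}{y^-}$ for all $k$. In the limit, $y_i^-=\alpha_i\eu{y^+}{y^-}$. So $\alpha_i>0$ and $\eu{y^+}{y^-}>0$. In the same way $y_i^+=-\beta_i\eu{y^-}{y^+}$, so $\beta_i>0$.
\end{proof}

\section{Proofs of main results}
\label{sec:proof}

We begin with the criterion for real roots. For diagrams of finite, affine or hyperbolic type, every $x\in\ZZ^n$ with $q(x)=1$ is a real root \cite[Proposition~5.10]{K}. The following lemma takes the place of this fact for narrow quivers.

\begin{lemma}\label{lem:root}
Suppose that $Q$ is wild and narrow, and let $x\in\ZZ^n$ satisfy $q(x)=1$. If the orbit $Wx$ contains a strictly positive vector and a strictly negative vector, then $x$ is a real root.
\end{lemma}

\begin{proof}
For $z\in\ZZ^n$, write $z=z_+-z_-$, where $z_+$ and $z_-$ have nonnegative coordinates and disjoint supports. Then
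\begin{equation}\label{eq:split}
q(z)=q(z_+)+q(z_-)+\sum_{i,j}m_{i,j}(z_+)_i(z_-)_j\ \geq\ q(z_+)+q(z_-).
\end{equation}
Suppose that the supports of $z_+$ and $z_-$ are both Dynkin. Then \eqref{eq:split} has two consequences:
\begin{itemize}
\item[(a)] if $q(z)\leq0$, then $z=0$;
\item[(b)] if $q(z)=1$, then $z_+=0$ or $z_-=0$, so $z$ has Dynkin support and is a real root.
\end{itemize}

Let us now assume that $x$ is not a real root, so that no $z\in Wx$ is a real root. By (b), for each $z\in Wx$ at least one of $z_+,z_-$ has non-Dynkin support. Since $Q$ is narrow, exactly one of them does. Call $z$ \emph{upper} if it is $z_+$, and \emph{lower} if it is $z_-$. A strictly positive vector in $Wx$ is upper and a strictly negative one is lower. As $W$ is generated by the simple reflections, there are an upper vector $z\in Wx$ and an index $k$ such that $z'=s_k(z)$ is lower.

The vectors $z$ and $z'$ differ only in the $k$-th coordinate. The support of $z'_+$ is Dynkin and that of $z_+$ is not, so $z_k>0$. The support of $z_-$ is Dynkin and that of $z'_-$ is not, so $z'_k<0$. Put $w=z-z_ke_k$. Then $w_+=z'_+$ and $w_-=z_-$ both have Dynkin support. Since $z_k+z'_k=\sum_jm_{k,j}z_j$, we have
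\[
1=q(z)=q(w)+z_k^2-z_k(z_k+z'_k)=q(w)-z_kz'_k\ \geq\ q(w)+1 .
\]
By (a), $w=0$. Then $z=e_k$ is a real root, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:orbits}
Suppose that $Q$ is wild and narrow, and let $b_1,\dots,b_n$ be an acyclic basis. After reordering this basis and possibly changing all its signs, its dual basis has the form $p'_i=C^{k_i}p_i$ with $k_i\in\ZZ$.
\end{lemma}

\begin{proof}
Let $Q'$ be the quiver of the basis. It is wild because $q$ is indefinite. We identify the lattice of $Q'$ with $\ZZ^n$ using this basis. By \eqref{eq:serre}, the Coxeter transformation of $Q'$ is then $C$. Let $y^\pm$ and $\tilde y^\pm$ be the vectors given by Proposition~\ref{prop:limits} for $Q$ and $Q'$ respectively. The eigenvalues $\rho^{\pm1}$ are simple, so $\tilde y^\pm=\lambda_\pm y^\pm$ for some real numbers $\lambda_\pm$. Both $\eu{y^+}{y^-}$ and $\eu{\tilde y^+}{\tilde y^-}$ are positive, so $\lambda_+\lambda_->0$. Changing the signs of all $b_i$ if necessary, we may assume that $\lambda_+,\lambda_->0$.

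Fix an index $j$. By Proposition~\ref{prop:limits} for $Q'$, the vector $C^kp'_j$, written in the standard basis, is strictly positive for $k\gg0$ and strictly negative for $k\ll0$. Also $q(p'_j)=1$, because $p'_j$ is a real root for $Q'$. Since $C\in W$, Lemma~\ref{lem:root} shows that all $C^kp'_j$ are real roots for $Q$. So there is $k$ such that $C^kp'_j$ is a positive root and $C^{k-1}p'_j$ is a negative root. By Theorem~\ref{th:BGP}, we have $C^kp'_j=p_i$ for some $i$. The vectors $p'_1,\dots,p'_n$ lie in distinct $C$-orbits, so $j\mapsto i$ is a permutation.
\end{proof}

\begin{lemma}\label{lem:slide}
Suppose that $Q$ is wild, and let $b_1,\dots,b_n$ be an acyclic basis with dual basis $p'_i=C^{k_i}p_i$. Then it is obtained from the standard basis by reflections at sinks and sources.
\end{lemma}

\begin{proof}
We first show that $k_i\geq k_j$ for every arrow $j\to i$ of $Q$. For such an arrow, the $i$-th coordinate of $p_j$ is positive, so
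\[
0<\eu{p_i}{p_j}=\eu{p'_i}{C^{k_i-k_j}p'_j}.
\]
The right-hand side is the coefficient of $b_i$ in $C^{k_i-k_j}p'_j$. Theorem~\ref{th:BGP}, applied to the quiver of $b_1,\dots,b_n$, then gives $k_i-k_j\geq0$.

We now use induction on $\sum_i|k_i|$. If this sum is zero, the two bases have the same dual basis, so they are equal. If some $k_i$ is positive, we follow arrows from a vertex where $k_i$ is maximal, and reach a sink $l$ with $k_l>0$. Otherwise, we follow arrows backwards from a vertex where $k_i$ is minimal, and reach a source $l$ with $k_l<0$. In both cases, we replace the standard basis by its reflection at $l$, and $Q$ by its mutation at $l$. By Proposition~\ref{prop:reflection}, this lowers $|k_l|$ by one and keeps the other exponents. The induction hypothesis completes the proof.
\end{proof}

The next three lemmas concern quivers which are not narrow. The first one uses the familiar method of gluing lattices along an isometry.

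\begin{lemma}\label{lem:four}
For a nonnegative integer $2\times2$ matrix $M$, let $Q_M$ be the quiver on $1,2,3,4$ with $M_{i,j}$ arrows from $i$ to $j+2$. Then $Q_M$ and $Q_{M'}$ are congruent for
\[
M=\begin{pmatrix}68&8\\8&5\end{pmatrix},\qquad M'=\begin{pmatrix}53&28\\28&20\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Let $u=(8,1)^T$, $v=(1,-8)^T$, $u'=(7,4)^T$ and $v'=(4,-7)^T$. These vectors have squared length $65$, and $u^Tv={u'}^Tv'=0$. We have $65M=69uu^T+4vv^T$, and likewise for $M'$ with $u',v'$. Put $V_a=\left(\begin{smallmatrix}1&-a\\0&1\end{smallmatrix}\right)$. In terms of Kronecker products,
\[
65\,U(Q_M)=V_{69}\otimes uu^T+V_4\otimes vv^T,\qquad
65\,U(Q_{M'})=V_{69}\otimes u'{u'}^T+V_4\otimes v'{v'}^T .
\]
The matrix $h=\left(\begin{smallmatrix}4&-1\\1&0\end{smallmatrix}\right)$ satisfies $h^TV_4h=V_4$. Hence
\[
G=\tfrac1{65}\,\bigl(I\otimes u'u^T+h^6\otimes v'v^T\bigr)
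\]
satisfies $G^TU(Q_{M'})G=U(Q_M)$. In particular $\det G=\pm1$. Finally, $G$ has integer entries, because modulo $65$ we have
\[
h^6=\begin{pmatrix}2911&-780\\780&-209\end{pmatrix}\equiv-14I,\qquad
u'u^T-14\,v'v^T=\begin{pmatrix}0&455\\130&-780\end{pmatrix}\equiv0 .\qedhere
\]
\end{proof}

For trees we use Schwenk's method of replacing limbs \cite{S}. Let $F$ be the disjoint union of the extended Dynkin diagrams $\widetilde E_8$ and $\widetilde D_4$. We label $\widetilde E_8$ so that $1,2,3,4,5,6,8,9$ is a path and $7$ is adjacent to $6$, and we fix a leaf $a$ of $\widetilde D_4$. For $i\in\{4,8\}$, let $X_i$ be the rooted tree with fifteen vertices obtained from $F$ by adding a root $o$ adjacent to $a$ and $i$. The vertices $4$ and $8$ of $\widetilde E_8$ are a classical pair of cospectral vertices. The role of $\widetilde D_4$ is to provide a second null root, which turns cospectrality into congruence. By a \emph{limb} of a rooted tree, we mean the rooted subtree formed by a vertex and all its descendants.

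\begin{lemma}\label{lem:limb}
Suppose that a tree $T'$ is obtained from a rooted tree $T$ by replacing a limb $X_8$ with $X_4$. Then $T$ and $T'$ are congruent.
\end{lemma}

\begin{proof}
Orient each component of $F$ away from its branch vertex. Until the last paragraph, the Euler form, $C$ and $p_i$ refer to $F$. Let
\[
\delta=(1,2,3,4,5,6,3,4,2)
\]
be the null root of $\widetilde E_8$. Let $\eta$ be the null root of $\widetilde D_4$, with coordinates $2$ at the center and $1$ at the leaves. Both lie in the kernel of $U+U^T$. So they are fixed by $C$, and $\eu{\delta}{x}=-\eu{x}{\delta}$ and $\eu{\eta}{x}=-\eu{x}{\eta}$ for all $x$. The Euler form vanishes on their span. It follows by expanding that the map
\[
f(x)=x+\eu{x}{\eta}\,\delta+\eu{x}{\delta}\,\eta,
\]
an analogue of an Eichler--Siegel transformation, preserves the Euler form. Since $\eu{p_8+p_a}{\eta}=\eta_a=1$ and $\eu{p_8+p_a}{\delta}=\delta_8=4$, we have
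\[
f(p_8+p_a)=(p_8+\delta)+(p_a+4\eta).
\]

On the other hand, \eqref{eq:C} gives the following coordinates of $C^kp_4$:
\[
\begin{array}{c|ccccccccc}
k&1&2&3&4&5&6&7&8&9\\ \hline
0&1&1&1&1&0&0&0&0&0\\
1&0&1&1&1&1&0&0&0&0\\
2&0&0&1&1&1&1&1&1&1\\
3&1&1&1&2&2&2&1&2&1\\
4&1&2&2&2&3&3&2&2&1\\
5&1&2&3&3&3&4&2&3&2\\
6&1&2&3&4&4&4&2&3&1\\
7&1&2&3&4&5&5&3&3&2\\
8&1&2&3&4&5&6&3&5&3
\end{array}
\]
Thus $C^8p_4=\delta+e_8+e_9=p_8+\delta$. In $\widetilde D_4$ we have $p_a=e_a$. The vector $Cp_a$ has coordinate $0$ at $a$ and $1$ at the other four vertices, and $C^2p_a=p_a+\eta$. So $C^8p_a=p_a+4\eta$. Therefore $g=C^{-8}f$ is an integral isometry with $g(p_8+p_a)=p_4+p_a$.

Now let $R$ be the common part of $T$ and $T'$ outside $F$; it contains $o$. Orient $R$ arbitrarily, and orient the two edges between $o$ and $F$ away from $o$. Write vectors as pairs $(x,y)$, with $x$ supported on $R$ and $y$ supported on $F$. The Euler form of $T$, evaluated at $(x,y)$ and $(x',y')$, is
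\[
\eu{x}{x'}_R+\eu{y}{y'}_F-x_o\,\eu{p_8+p_a}{y'}_F .
\]
The Euler form of $T'$ is given by the same expression with $p_4$ in place of $p_8$. Hence $(x,y)\mapsto(x,gy)$ carries the first form to the second. This map is invertible over $\ZZ$ because both forms have determinant $1$.
\end{proof}

The last lemma is Schwenk's counting argument \cite{S}. We repeat it in order to have an exponential bound.

\begin{lemma}\label{lem:count}
Let $t_n$ be the number of trees with $n$ vertices, and let $a_n$ be the number of rooted trees with $n$ vertices which have no limb $X_8$. Then there is $c>1$ such that $a_n\leq c^{-2n}t_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By \cite{O}, the generating function $P(x)$ of all rooted trees has radius of convergence $\sigma\in(0,1)$, we have $P(\sigma)=1$, and $t_n$ is asymptotic to a positive multiple of $\sigma^{-n}n^{-5/2}$. So it is enough to show that $A(x)=\sum_na_nx^n$ has radius of convergence greater than $\sigma$. Decomposing a tree at its root gives
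\[
A(x)=x\,e^{A(x)+B(x)}-x^{15},\qquad\text{where } B(x)=\sum_{k\geq2}A(x^k)/k .
\]
The function $B$ is analytic for $|x|<\sqrt\sigma$, and $A$ is continuous on $[0,\sigma]$. The series $P-A$ counts $X_8$ as well as other trees, so $A(\sigma)+\sigma^{15}<1$. At the point $(\sigma,A(\sigma))$, the $y$-derivative of $xe^{y+B(x)}-x^{15}-y$ is therefore $A(\sigma)+\sigma^{15}-1\neq0$. By the implicit function theorem, $A$ extends analytically to a neighborhood of $\sigma$. Since $A$ has nonnegative coefficients, Pringsheim's theorem shows that its radius of convergence is greater than $\sigma$.
\end{proof}

We can now prove the results of Section~\ref{sec:intro}. Theorem~\ref{th:bases} follows from Lemmas~\ref{lem:orbits} and~\ref{lem:slide}.

Let us prove Theorem~\ref{th:main}. Mutation-equivalent acyclic quivers are congruent by \cite[Corollary~4]{CK} and Proposition~\ref{prop:reflection}. Conversely, suppose that $U(Q')=G^TU(Q)G$ with $G\in GL_n(\ZZ)$. The columns of $G$ form an acyclic basis with quiver $Q'$. If $Q$ is wild, the conclusion follows from Theorem~\ref{th:bases} and Proposition~\ref{prop:reflection}. Otherwise, $Q$ and $Q'$ are both Dynkin or both extended Dynkin. The quotient of $\ZZ^n$ by the radical of $q$ is then a root lattice of type $A$, $D$ or $E$. Its rank and determinant determine the type, so $Q$ and $Q'$ have the same underlying graph. If this graph is a tree, we are done. If it is a cycle, suppose that $Q$ has $r$ arrows in one direction and $s$ in the other. The characteristic polynomial of $C$ is $(t^r-1)(t^s-1)$, so $Q'$ has the same unordered pair $\{r,s\}$. This pair determines the quiver up to isomorphism and mutations at sinks and sources. This proves Theorem~\ref{th:main}.

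For Corollary~\ref{cor:ten}, we may assume by Theorem~\ref{th:main} that neither tree is narrow. A non-Dynkin set in a tree has at least five vertices, and if it has exactly five then it induces $\widetilde D_4$. So each of the two trees consists of two copies of $\widetilde D_4$ joined by an edge. There are three such trees, according as the edge joins two centers, a center and a leaf, or two leaves. Let $\nu_k$ be the number of sets of $k$ pairwise disjoint edges. For any tree, expanding the determinant gives
\[
\det(U+tU^T)=\sum_k\nu_k\,(-t)^k(1+t)^{n-2k},
\]
so the numbers $\nu_k$ are congruence invariants. The three trees have $\nu_2=16$, $19$ and $22$ respectively. This proves the corollary.

The quivers of Lemma~\ref{lem:four} have different edge multiplicities, so they are not mutation-equivalent. This gives Theorem~\ref{th:examples}(i). The trees $X_4$ and $X_8$ are congruent by Lemma~\ref{lem:limb}. Each has exactly two vertices of degree three, and these are adjacent in $X_8$ but not in $X_4$. This gives Theorem~\ref{th:examples}(ii).

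It remains to prove Theorem~\ref{th:almost}. Given a tree with $n$ vertices, choose any root. The limbs with exactly fifteen vertices are pairwise disjoint. Replace all those isomorphic to $X_8$ by $X_4$. This creates no new limb $X_8$, because a limb which meets a replaced limb either contains it or is contained in it. By Lemma~\ref{lem:limb}, the resulting tree is congruent to the original one. Thus the trees with $n$ vertices fall into at most $a_n$ congruence classes. Take $c$ as in Lemma~\ref{lem:count}. For large $n$, the classes with fewer than $c^n$ members together contain at most $c^na_n\leq c^{-n}t_n$ trees. This completes the proof.

\end{document}
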